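\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem*{thmAR}{Theorem (Aspenberg--Roesch)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Ch}{\widehat{\mathbf C}}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Matings with critically fixed polynomials]{Matings with critically fixed polynomials\\ and Newton maps of any degree}
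\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial of degree $d$ with connected and locally connected Julia set is conformally mateable with a critically fixed polynomial of degree $d$ if and only if an explicit graph, made of $d(d-1)$ external rays, has no loop. Nothing is assumed about its critical orbits. When the two polynomials have $d$ super-attracting fixed points between them, the mating is a Newton map. In that case local connectivity can be dropped, provided one mates with a lamination. This extends a theorem of Aspenberg and Roesch on cubic polynomials to every degree.
\end{abstract}

\maketitle

\section{Introduction}

The mating construction of Douady and Hubbard \cite{Do} glues together the filled Julia sets of two polynomials of the same degree. The basic question is whether the resulting dynamical system is a rational map. Newton maps $z\mapsto z-P(z)/P'(z)$ are natural candidates. Tan Lei \cite{Ta} showed that a post-critically finite cubic Newton map is either a capture or a mating with the \emph{double basilica} $z^3+\frac32z$. Aspenberg and Roesch \cite{AR} went beyond the post-critically finite case. Write $f_a(z)=z^2(z+3a/2)$, and let $\mathcal H_0$ be the hyperbolic component containing $a=0$.

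\begin{thmAR}
Let $a$ lie on $\partial\mathcal H_0$ or in a Mandelbrot copy attached to $\mathcal H_0$, but not in the two copies with cusps $\pm 4i/3$. If $J(f_a)$ is locally connected, then $f_a$ is conformally mateable with the double basilica, and the mating is a cubic Newton map.
\end{thmAR}

The double basilica is \emph{critically fixed}: each of its critical points is a fixed point. In this paper we decide, for every critically fixed polynomial of every degree, which polynomials can be mated with it.

Let us recall some related work. The cubic Newton family was studied further by Roesch, Wang and Yin \cite{RWY}, and rigidity of Newton maps of any degree by Drach and Schleicher \cite{DS}. In degree two, matings of post-critically infinite polynomials with the basilica were constructed by Aspenberg and Yampolsky \cite{AY} and by Dudko \cite{Du}, who introduced matings with a lamination. The constructions in \cite{AR,AY,Du} compare two parameter planes, so they rely on there being one free critical point. Ha\"\i ssinsky and Tan \cite{HT} obtained matings of geometrically finite polynomials by pinching. Sharland \cite{Sh} analysed Thurston obstructions for post-critically finite cubics with a fixed critical point. The closest statement to ours that we know is due to Lodge, Luo and Mukherjee \cite{LLM}. They show that a critically fixed anti-polynomial and a hyperbolic post-critically finite anti-polynomial are mateable when no ray class separates the sphere.

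\subsection{Definition of mating}
All polynomials are monic of degree $d\ge2$ and have connected Julia sets. For such a polynomial $g$, let $\Phi_g:\C\setminus\ol\D\to\C\setminus K(g)$ be the inverse B\"ottcher map tangent to the identity at $\infty$. Let $\gamma_g(t)$ be the landing point of the external ray of angle $t\in\R/\Z$. It exists for rational $t$, and for all $t$ if $J(g)$ is locally connected.

When $J(f)$ and $J(g)$ are locally connected, \emph{ray equivalence} is the equivalence relation on $K(f)\sqcup K(g)$ generated by $\gamma_f(t)\sim\gamma_g(-t)$. We use the same definition of mating as \cite{YZ,AR}.

\begin{dfn}
The polynomials $f$ and $g$ are \emph{conformally mateable} if there are a rational map $R$ and continuous maps $\phi_f:K(f)\to\Ch$ and $\phi_g:K(g)\to\Ch$ with the following properties. They semi-conjugate $f$ and $g$ to $R$, they are conformal on the interiors, their images cover $\Ch$, and two points have the same image exactly when they are ray equivalent.
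\end{dfn}

\begin{dfn}
The \emph{ray graph} $\GG(f,g)$ has one edge for each angle $t=j/(d(d-1))$, joining $\gamma_f(t)\in K(f)$ to $\gamma_g(-t)\in K(g)$. The edges with the fixed angles $t=j/(d-1)$ form the subgraph $\GG_0(f,g)$. A \emph{loop} is a cycle in the graph, possibly of length two.
\end{dfn}

\subsection{Statement of results}
Our main result is the following.

\begin{thm}\label{t:main}
Let $f$ be critically fixed, and let $g$ be any polynomial of the same degree with connected and locally connected Julia set. Then $f$ and $g$ are conformally mateable if and only if $\GG(f,g)$ has no loop.
\end{thm}

Thus $g$ may have any number of recurrent critical points, it may be infinitely renormalizable, and it may have parabolic points or Siegel disks.

Without local connectivity one can still mate $g$ with the lamination of $f$, in the spirit of \cite{Du}. Let $\approx$ be the equivalence relation on $K(g)$ generated by $\gamma_g(-s)\approx\gamma_g(-t)$ for rational $s,t$ with $\gamma_f(s)=\gamma_f(t)$.

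\begin{thm}\label{t:lam}
Let $f$ be critically fixed and let $\GG(f,g)$ have no loop. Assume that $J(g)$ is locally connected, or that $g$ has no indifferent fixed point. Then there are a rational map $R$ of degree $d$ and
\begin{enumerate}
\item a continuous semi-conjugacy $\phi_g:K(g)\to\Ch$ from $g$ to $R$, conformal on the interior, whose fibers are the classes of $\approx$;
\item a conformal conjugacy $\phi_f:\inte K(f)\to\Ch\setminus\phi_g(K(g))$ from $f$ to $R$.
\end{enumerate}
\end{thm}

For Newton maps only the fixed rays matter, and no hypothesis on the topology of $J(g)$ is needed beyond connectivity.

\begin{thm}\label{t:newton}
Let $f$ be critically fixed with $k$ distinct finite critical points, and let $g$ have at least $d-k$ finite super-attracting fixed points. If $\GG_0(f,g)$ has no loop, then Theorem~\ref{t:lam} applies, and $R$ is M\"obius conjugate to the Newton map of a polynomial of degree $d$ with simple roots. If moreover $J(g)$ is locally connected, this Newton map is a conformal mating of $f$ and $g$.
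\end{thm}

The polynomial $z^d+\frac d{d-1}z$ has $d-1$ fixed critical points, and all its fixed rays land at $0$. Hence we get:

\begin{crr}\label{c:star}
Let $g$ have a finite super-attracting fixed point and a connected, locally connected Julia set. Then $g$ is conformally mateable with $z^d+\frac d{d-1}z$ if and only if its $d-1$ fixed rays land at distinct points. The mating is then a Newton map.
\end{crr}

For $d=3$ this contains the theorem of Aspenberg and Roesch.

\begin{rmk}
In Theorem~\ref{t:main} one cannot replace $\GG$ by $\GG_0$. For the double basilica and $g(z)=z^3-3z$ the graph $\GG_0$ is an arc, but the angles $\frac16,\frac13,\frac23,\frac56$ form a loop. Some hypothesis on $f$ is also needed: Shishikura and Tan \cite{ST} found two post-critically finite cubics which are not mateable although no ray class contains a loop. We do not treat pairs in which neither polynomial is critically fixed, and we make no claim about uniqueness of $R$.
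\end{rmk}

The proof uses no parameter space. We insert a model of $f$ in the basin of infinity of $g$, and pull back the complex structure. The dilatation then blows up along a sequence of finite trees, and we show that in the limit exactly these trees are collapsed. The general plan of proving equicontinuity is that of \cite{HT}, but we have no expansion on $J(g)$. In its place we use an a priori bound on moduli (Proposition~\ref{p:apriori}). It comes from a length--area inequality in the style of Schramm's transboundary extremal length \cite{Sc}, in which the unknown modulus appears on both sides. We also use Rivera-Letelier's construction of nice sets \cite{RL}.

\section{Dynamical planes}

\subsection{Preliminaries}
We refer to \cite{Mi} for background. We write $\D(x,r)$ for a round disk and $|X|$ for the area of $X$. Annuli are bounded by Jordan curves. An annulus $A$ \emph{surrounds $E$ in $V$} if $E$ lies in the interior of a complementary component $X$ of $A$ with $A\cup X\subset V$.

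The following standard facts come from the inequalities of Gr\"otzsch, Schwarz and Koebe.

\begin{lem}\label{l:koebe}
Let $G:W\to V$ be proper and holomorphic, of degree at most $N$, between bounded simply connected domains. Let $V'\Subset V$ be a Jordan domain with $\md(V\setminus\ol{V'})\ge m$, and let $W'$ be a component of $G^{-1}(V')$. Then
\[\md(W\setminus\ol{W'})\ge m/N\quad\text{and}\quad \diam W'\le C\dist(W',\partial W).\]
If $y\in W'$, then $G$ maps $\D(y,c\diam W')$ into the hyperbolic ball of $V$ of radius $\rho$ about $G(y)$. The constants $C,c>0$ depend only on $N$, $m$ and $\rho$.
\end{lem}

A \emph{pullback of time $n$} of an open set $V$ under $g$ is a component $W$ of $g^{-n}(V)$. Its \emph{degree} is the degree of $g^n$ on $W$. We say that $g$ is \emph{backward stable} at $z$ if for each $\epsilon>0$ there is $\delta>0$ such that all pullbacks of $\D(z,\delta)$ have diameter less than $\epsilon$.

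\begin{thm}[Blokh--Oversteegen \cite{BO}]\label{t:BO}
A polynomial with locally connected Julia set is backward stable at every point outside its attracting and neutral cycles.
\end{thm}

\subsection{The critically fixed polynomial}
Let $f$ be critically fixed. The closures of the fixed internal rays of its bounded Fatou components form a plane tree $\Delta$ with $d-1$ edges. Each edge joins a critical point (a \emph{black} vertex) to a repelling fixed point (a \emph{white} vertex). A black vertex of valence $v$ has local degree $v+1$. By Tischler's theorem \cite{Ti} (see also \cite{Pa}), this bicolored plane tree determines $f$ up to affine conjugacy.

We first build a version of $f$ in which the white vertices are opened up. A \emph{star} is a finite union of arcs which meet only at one common endpoint, the center.

\begin{lem}\label{l:model}
There are a quasiregular map $B:\Ch\to\Ch$ of degree $d$, a radius $r<1$ and a finite union $Y\subset\ol\D$ of disjoint stars with the following properties.
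\begin{enumerate}
\item $B(w)=w^d$ for $|w|\ge r$, and $B$ maps $\{|w|\le r\}$ onto $\{|w|\le r^d\}$.
\item In $\{|w|\ge r^d\}$ the set $Y$ consists of the radial segments ending at the points $e^{2\pi ij/(d-1)}$. The map $B:Y\to Y$ is a homeomorphism preserving each star, and $B^{-1}(Y)\cap\{|w|\le r^d\}\subset Y$.
\item The critical points of $B$ in $\D$ are fixed, they are not in $Y$, and $B$ is holomorphic near them. Every orbit in $\D$ either lands in $Y$ or converges to one of them.
\item These critical points and the centers of the stars are the black and white vertices of a plane tree isomorphic to $\Delta$. Its edges are invariant arcs, radial in B\"ottcher coordinates near their black ends, which meet $Y$ only at their white ends.
\end{enumerate}
\end{lem}

\begin{proof}
Take a closed disk $\NN$ containing $\Delta$ in its interior. Divide it into disks $O_a$ around the black vertices and polygons $H_p$ around the white ones, with the following coordinates. We identify $O_a$ with $\ol\D$ so that the edges at $a$ are the radii through the $v$-th roots of unity. The polygon $H_p$ consists of one rectangle $[-1,1]\times[0,1]$ for each sector between consecutive edges at $p$. The bottom of the rectangle runs along these edges, with $(0,0)$ at $p$, and its vertical sides are short arcs of the circles $\partial O_a$. Call the $d-1$ segments $\{0\}\times[0,1]$ the \emph{legs}. We give $\NN$ the piecewise smooth structure defined by these coordinates.

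Define $b:\NN\to\inte\NN$ by $b(z)=z^{v+1}/2$ on $O_a$, and by $b(x,y)=(2x,y/2)$ for $|x|\le1/2$. What remains is one strip along each edge $[p,a]$. Extend $b$ there as a piecewise smooth embedding onto a thin strip in $\{1/2\le|z|\le1\}\subset O_a$ which follows that edge, in such a way that the edge is preserved and the image strips are disjoint. Every point off the legs converges under $b$ to a black vertex.

The critical values of $f$ are the black vertices. So $\NN_1=f^{-1}(\NN)$ is a closed disk, and we give it the piecewise smooth structure pulled back by $f$. The map $b$ has a lift $\iota:\NN\to\inte\NN_1$ preserving every edge, with $f\circ\iota=b$. Indeed, on $O_a$ the maps $b$ and $f$ have the same local degree and both fix the $v$ edges. On $H_p$ we use the branch of $f^{-1}$ fixing $p$. These lifts agree on the common arcs. The map $\iota$ is injective on each piece, and the $b$-images of distinct pieces meet only in the images of their common arcs. Hence $\iota$ is an embedding.

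Choose a quasiconformal homeomorphism $\psi_0:\NN\to\{|w|\le r^d\}$, bi-Lipschitz and conformal near the black vertices, which sends the ends of the legs to the points $r^de^{2\pi ij/(d-1)}$. Lift the legs by $f$, starting at their white vertices. The lifts cut $\NN_1\setminus\iota(\NN)$ into $d-1$ quadrilaterals. Between two consecutive legs lies exactly one sector at a black vertex, on which $f$ makes an extra turn. As $f$ has degree $d$, the corresponding arc of $\partial\NN_1$ is mapped onto the arc between the two legs plus exactly one full turn.

We can therefore define $\psi_1=\psi_0\circ\iota^{-1}$ on $\iota(\NN)$, let $\psi_1$ be a $d$-th root of $\psi_0\circ f$ on $\partial\NN_1$, and let it send the remaining parts of the lifted legs to radial segments. Extend it over the quadrilaterals to a quasiconformal homeomorphism $\psi_1:\NN_1\to\{|w|\le r\}$. Put $B=\psi_0\circ f\circ\psi_1^{-1}$ on $\{|w|\le r\}$ and $B(w)=w^d$ elsewhere. Let $Y$ be the union of the $\psi_0$-images of the legs with the radial segments in (2). On $\{|w|\le r^d\}$ we have $B=\psi_0\circ b\circ\psi_0^{-1}$, and all assertions follow.
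\end{proof}

We call any $B$ as in the lemma a \emph{model}. The components of $B^{-n}(Y)$ are again stars, since $Y$ contains no critical value.

\subsection{The second polynomial}
Fix a model $B$ and a polynomial $g$, and write $K=K(g)$ and $J=J(g)$. Let $\Psi(w)=\Phi_g(1/w)$, so that $\Psi:\D\to\Ch\setminus K$. Define
\[F=g\ \text{ on }K,\qquad F=\Psi\circ B\circ\Psi^{-1}\ \text{ on }\Ch\setminus K .\]
This map is quasiregular. The disk $\Omega=\Psi(\{|w|\le r^d\})$ is forward invariant, and $F=g$ outside $F^{-1}(\Omega)$. Put
\[T=\ol{\Psi(Y\cap\D)},\qquad T^*=F^{-1}(T)\setminus T,\qquad Z=T^*\cap J .\]
The set $T\cap J$ consists of the landing points of the fixed rays. They are repelling or have multiplier $1$. Hence $F$ is injective near $T$, and $T^*$ is compact. It is disjoint from $\Omega$, so near $T^*$ pullbacks under $F$ and under $g$ are the same. The finite set $Z$ consists of strictly preperiodic points.

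Let $\sigma_0$ be the standard complex structure and $\sigma_n=(F^n)^*\sigma_0$. Then $F:(\Ch,\sigma_{n+1})\to(\Ch,\sigma_n)$ is holomorphic. We write $\md_n$ for moduli with respect to $\sigma_n$. Let $\FF$ be the union of $\inte K$ and the basins of the fixed critical points of $F$ in $\Ch\setminus K$. This open set is completely invariant, and its complement is $J\cup\bigcup_nF^{-n}(T)$. On compact subsets of $\FF$ the sequence $\sigma_n$ is eventually constant. Call its limit $\sigma_\infty$. On $K$ all the $\sigma_n$ are standard.

A \emph{cell} is a component of some $F^{-n}(T)$, or a single point lying in none of these sets. The cells form a partition of the sphere. Up to the end of Section~\ref{s:semi} we make two assumptions:
\begin{itemize}
\item[(H1)] $F^{-1}(T)$ contains no Jordan curve;
\item[(H2)] $g$ is backward stable at every point of $Z$.
\end{itemize}
By (H1) and the maximum principle, the components of $F^{-n}(T)$ are finite trees. We simply call them the \emph{trees}. Our goal is the following.

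\begin{thm}\label{t:real}
Under {\rm(H1)} and {\rm(H2)} there are a rational map $R$ of degree $d$ and a map $\phi:\Ch\to\Ch$ with $\phi\circ F=R\circ\phi$. The map $\phi$ is a uniform limit of orientation preserving homeomorphisms, its fibers are the cells, and it is conformal on $(\FF,\sigma_\infty)$.
\end{thm}

We begin with the dynamics near $T$. If $T$ contains no parabolic point, then in the next lemma $\Pi$ is empty and $h$ is a branch of $F^{-1}$.

\begin{lem}\label{l:h}
There are an open neighborhood $D$ of $T$ with $\ol D\cap T^*=\emptyset$, a set $\Pi\subset\inte K$, and a quasiconformal embedding $h:D\to D$ preserving each component of $T$, such that:
\begin{enumerate}
\item $h^j(D)$ shrinks to $T$ as $j\to\infty$;
\item $F\circ h=\mathrm{id}$ on $D\setminus\Pi$, and $h(z)\in\Pi$ if and only if $z\in\Pi$;
\item the dilatation of $h^j$ on $\Pi\cap D$ is at most $C(j+1)$;
\item the forward orbit of $\Pi$ stays away from $T^*$, and an orbit in $J$ which stays in $D$ lies in $T$.
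\end{enumerate}
\end{lem}

\begin{proof}
Near a parabolic point of $T$ there is a quasiconformal coordinate in which $g$ is a lift of $\zeta\mapsto\zeta+1$ to a finite cyclic cover of a punctured neighborhood of $\zeta=\infty$ \cite[\S8]{Mc}. Take $H$ large and let $t(\zeta)=\dist(\zeta,[-iH,iH])$. The part of $\{t\ge H\}$ outside the half-strip $\{\operatorname{Re}\zeta<0,\ |\operatorname{Im}\zeta|<H\}$ lies in the parabolic basin, and its orbit stays close to the parabolic point. Let $\Pi$ be the union of these parts. On $\{t\ge H\}$ let $h$ move each point by one unit directly away from the segment $[-iH,iH]$. In the half-strip this is $\zeta\mapsto\zeta-1$, and the dilatation of $h^j$ in the coordinate $\zeta$ is at most $j+1$. Elsewhere near $T$, let $h$ be the inverse branch of $F$ preserving $T$.

Let $V_0$ be a small compact neighborhood of $T$. A point whose whole $h^{-1}$-orbit stays in $V_0$ lies in $T$. Indeed, unless it belongs to $T\cap J$ it is repelled from $T\cap J$. It then lies in $\Ch\setminus K$, where $h^{-1}=F$ and Lemma~\ref{l:model}(3) applies. By compactness, for each neighborhood $V$ of $T$ there is $j_0$ such that a point whose first $j_0$ iterates under $h^{-1}$ stay in $V_0$ lies in $V$. Choose $V\subset V_0$ with $h(V)\subset V_0$, and an open $D_0\supset T$ with $h^j(D_0)\subset V$ for $j\le j_0$. By induction this inclusion holds for all $j$. Then $D=\bigcup_{j\ge0} h^j(D_0)$ has the required properties.
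\end{proof}

\begin{lem}\label{l:dil}
Let $V_0\supset T$ and $V_1\supset T^*$ be small open sets. Outside $V_0\cup\bigcup_{j\ge0}g^{-j}(V_1)$ the dilatations of the $\sigma_n$ are bounded independently of $n$.
\end{lem}

\begin{proof}
For large $j$ the open set $D_1=h^j(D)$ lies in $V_0$ and satisfies $F^{-1}(D_1\setminus\Pi)\subset D_1\cup V_1$. So the orbit of a point outside $K\cup V_0\cup\bigcup_jg^{-j}(V_1)$ never enters $D_1$. The points whose orbits stay in $\Omega\setminus D_1$ form a compact set, and each of them converges to a fixed critical point. Hence our orbit spends a bounded time in the region where $F$ is not holomorphic.
\end{proof}

\subsection{Pullbacks}
Call a critical point of $g$ \emph{active} if its orbit accumulates at a point of $Z$. Such an orbit never meets $Z$. From now on all neighborhoods of $T^*$ are so small that their closures avoid $\Omega$, $\ol D$ and the orbit of $\Pi$, and meet the inactive critical orbits only in $Z$. A \emph{Jordan neighborhood} of $T^*$ is a union of Jordan domains with disjoint closures, each containing exactly one component of $T^*$.

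Let $W$ be a pullback of time $n$ of a neighborhood of $T^*$ with simply connected components. Then $W$ is simply connected. Its degree is at most $d^k$, where $k$ is the number of $i<n$ such that $g^i(W)$ contains a critical point. An inactive critical point accounts for at most one such $i$. Put $N_0=d^{d-1}$.

\begin{lem}\label{l:stable}
For each $\epsilon>0$ there are a neighborhood $V$ of $T^*$ and an integer $n_0$ such that all pullbacks of $V$ of time at least $n_0$ have diameter less than $\epsilon$.
\end{lem}

\begin{proof}
By (H2) there is $\eta<\epsilon$ such that, for each active $c$, all pullbacks of $\D(c,\eta)$ have diameter less than $\epsilon$. Again by (H2), choose $\delta$ so that for $z\in Z$ the pullbacks of $\D(z,\delta)$ have diameter less than $\eta/(2N_0\#Z)$. Cover the rest of $T^*$ by finitely many disks compactly contained in $\C\setminus K$. By Koebe's theorem the diameters of their pullbacks tend to $0$ with the time.

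Finite plane trees are tame. So there are an integer $k$ and arbitrarily small Jordan neighborhoods $V$ of $T^*$ which are unions of connected open sets, one in each $\D(z,\delta)$, and $k$ others each lying in one of the chosen disks. Hence there is $n_0$, independent of $V$, such that a pullback of $V$ of time at least $n_0$ and degree at most $N_0$ has diameter less than $\eta$. Take $V$ so small that it avoids the first $n_0$ iterates of the active critical points.

Let $W$ be a pullback of time $n\ge n_0$. If no $g^i(W)$ with $i<n$ contains an active critical point, then $W$ has degree at most $N_0$ and we are done. Otherwise let $W'=g^i(W)$ be the last one which contains such a point $c$. It has time at least $n_0$ and degree at most $N_0$. So $W'\subset\D(c,\eta)$, and $\diam W<\epsilon$.
\end{proof}

In particular, only finitely many trees have diameter larger than a given $\epsilon>0$. Consequently, the union of the cells meeting a compact set is compact.

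\begin{lem}\label{l:nice}
There is an open neighborhood $U$ of $T^*$, with one simply connected component around each component of $T^*$, such that:
\begin{enumerate}
\item for each neighborhood $V$ of $T^*$ there is a neighborhood $V'$ such that every pullback of $U$ of positive time which meets $V'$ lies in $V$;
\item $g^j(\partial U)\cap U=\emptyset$ for all $j\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an open $D'\supset T$ such that every cell meeting $\ol{D'}$ lies in $D$. By Lemma~\ref{l:stable} there is a Jordan neighborhood $U^+$ of $T^*$ such that every pullback of $U^+$ meeting $D'$ lies in $D$. (The finitely many pullbacks of small time are close to trees.)

Let $W$ be a pullback of $U^+$ meeting $h^j(D')$. Pullbacks avoid $\Pi$, so $F^j(W)$ is a pullback meeting $D'$, and thus lies in $D\setminus\Pi$. There $h^j$ is an inverse branch of $F^j$, so $W=h^j(F^j(W))\subset h^j(D)$. Thus pullbacks which come close to $T$ lie close to $T$. Taking one more preimage gives (1) for $U^+$, and hence for any smaller neighborhood.

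For (2) we follow \cite{RL}. Apply (1) with $V=U^+$ to get a Jordan neighborhood $V'\subset U^+$. Let $\OO_n=\bigcup_{0\le j\le n}g^{-j}(V')$. We claim that the components of $\OO_n$ meeting $V'$ lie in $U^+$. This is clear for $n=0$. Since $\OO_n=V'\cup g^{-1}(\OO_{n-1})$, it suffices to consider a component $X$ of $g^{-1}(\OO_{n-1})$ meeting $V'$. Let $j\ge1$ be least such that $g^j(X)$ meets $V'$. Then $g^j(X)\subset\OO_{n-1}$, so $g^j(X)\subset U^+$ by induction. Now (1) gives $X\subset U^+$, proving the claim.

For a component $E$ of $T^*$, let $U_E\subset U^+$ be the component of $\OO=\bigcup_n\OO_n$ containing $E$, with its holes filled in. Put $U=\bigcup_E U_E$. The continuum $\partial U_E$ avoids $\OO$, hence so does $g^j(\partial U_E)$. If $g^j(\partial U_E)$ meets some $U_{E'}$ with $j\ge1$, it therefore lies in $U_{E'}$. The maximum principle gives $g^j(U_E)\subset U_{E'}$. This is impossible, since $g^j(Z)\subset T$.
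\end{proof}

By (2), two pullbacks of $U$ which meet are nested, the one of larger time being inside the other. In particular, the points of a pullback of time $n$ visit $U$ at the same times in $[0,n]$. If $g^n(x)\in U$, we write $W(x,n)$ for the pullback of time $n$ containing $x$.

\begin{lem}\label{l:degree}
Let $V\subset U$ be a neighborhood of $T^*$. There is $N$ such that for each $L\ge1$ there is $N'$ with the following property. If $g^n(x)\in V$, then either $\deg W(x,n)\le N'$, or there is $s\ge L$ with $g^s(x)\in V$ and $\deg W(x,s)\le N$.
\end{lem}

\begin{proof}
\emph{First entries to $V$.} By Lemma~\ref{l:nice}(1) there is $t$ such that a pullback of time greater than $t$ which contains an active critical point is mapped into $V$ within $t$ iterates. So if $s\ge0$ is the first time with $g^s(x)\in V$, active critical points occur only in the last $t$ steps, and $\deg W(x,s)\le N_0d^t$.

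\emph{Long returns.} Call $s\ge L$ a \emph{long return} of $x$ if $g^s(x)\in U$ and $g^i(x)\notin U$ for $s-L\le i<s$. Let $s$ be the first long return, and $W=W(x,s)$. Suppose that $g^i(W)$ meets $g^j(W)$, with $i<j<s$. Then $g^i(W)\subset g^j(W)$, so $g^i(x)$ and $g^j(x)$ visit $U$ at the same times in $[0,s-j]$. If $j\le s-L$, then $s-(j-i)$ is an earlier long return. If $i\ge s-L$, then $s-(j-i)$ is a visit to $U$ in $[s-L,s)$. Both are impossible. So each critical point lies in at most two of the sets $g^i(W)$, and $\deg W\le N_0^2$.

\emph{Conclusion.} An active critical orbit comes arbitrarily close to the fixed points in $T\cap J$, and visits $U$ infinitely often. So there is $t_L$ such that each active critical point has a long return before time $t_L$. Put $N=N_0^3d^t$ and $N'=N_0d^{t_L}$. If $\deg W(x,n)>N'$, then $g^i(W(x,n))$ contains an active critical point for some $i\le n-t_L$. Hence $x$ has a first long return $s_0\le n$. Let $s\ge s_0$ be least with $g^s(x)\in V$. Since $W(x,s)\subset W(x,s_0)$, the two estimates above give $\deg W(x,s)\le N$.
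\end{proof}

\section{Moduli of annuli}

Call an annulus \emph{admissible} if no tree meets both of its complementary components. By the remark after Lemma~\ref{l:stable}, every cell is surrounded by an admissible annulus in each of its neighborhoods. By the same remark, an admissible annulus contains a compactly contained essential admissible annulus.

Fix Jordan neighborhoods $U_1\Subset U_2\Subset U_3\Subset U_4\Subset U$ of $T^*$ such that:
\begin{itemize}
\item the components of $U_4\setminus\ol{U_3}$ are admissible;
\item each component $A$ of $U_2\setminus\ol{U_1}$ contains a smooth compact essential annulus $A'$ such that every cell meeting $A'$ lies in $A$.
\end{itemize}
For the second condition, first choose $A'$ close to $T^*$ and then choose $U_1$. The quantity we must control is
\[m_n=\min\{\md_kA:\ 0\le k\le n,\ A\text{ a component of }U_2\setminus\ol{U_1}\}>0 .\]

\subsection{Nests}
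A \emph{nest} is a chain $W_1\subset W_2\subset W_3\subset W_4\subset W$ of pullbacks of $U_1,\dots,U_4,U$ of a common time $j$. We denote it by $W$, call $W_1$ its \emph{core}, and call $\deg W$ its degree. The map $g^j:(W,\sigma_n)\to(U,\sigma_{\max(n-j,0)})$ is holomorphic. So
\begin{equation}\label{e:collar}
\md_n(W_2\setminus\ol{W_1})\ge m_n/\deg W .
\end{equation}
For a family $\WW$ of nests, define
\[\cost(\WW)=\sup_\mu\sum_{W\in\WW}\diam (W_2)\sqrt{\deg W\cdot\mu(W_2)},\]
where $\mu$ runs over the probability measures on $\C$. Let $\WW(N,L)$ be the family of nests of degree at most $N$ and time at least $L$.

In each component of $U_1$ fix a closed disk $O\subset\FF\setminus K$ on which the Green function $G$ of $K$ varies by a factor less than $d$. By Lemma~\ref{l:koebe}, the core of a nest of degree at most $N$ and time $j$ contains a round disk $O_W\subset g^{-j}(O)$ with
\begin{equation}\label{e:fat}
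\diam O_W\ge c(N)\diam W_4 .
\end{equation}
The sets $g^{-j}(O)$, $j\ge0$, are disjoint, and so are distinct cores of the same time. Hence the disks $O_W$ have bounded overlap. For times at least $L$ they lie in a set $\{0<G<Cd^{-L}\}$, whose area tends to $0$ as $L\to\infty$.

\begin{lem}\label{l:cost}
If $\WW\subset\WW(N,0)$, then $\cost(\WW)\le C(N)\,\big|\bigcup_{W\in\WW}O_W\big|^{1/2}$.
\end{lem}

\begin{proof}
Let $\mu^*$ be the Hardy--Littlewood maximal function of $\mu$. On $O_W$ we have $\mu^*\ge\mu(W_2)/(\pi\diam(W_2)^2)$. By \eqref{e:fat},
\[\diam (W_2)\sqrt{\mu(W_2)}\le C(N)\int_{O_W}\sqrt{\mu^*}.\]
The weak type inequality $|\{\mu^*>\lambda\}|\le C/\lambda$ gives Kolmogorov's bound $\int_X\sqrt{\mu^*}\le C|X|^{1/2}$ for every measurable $X$. Now sum over $W$, using the bounded overlap.
\end{proof}

\begin{prop}\label{p:cover}
For each $\eta>0$ there are a family $\WW$ of nests and an integer $q$ such that:
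\begin{enumerate}
\item $\cost(\WW)<\eta$, and $\diam W_2<\eta$ for all $W\in\WW$;
\item for each neighborhood $V$ of $F^{-q}(T)$, the dilatations of the $\sigma_n$ are uniformly bounded outside $V\cup\bigcup_{W\in\WW}W_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $N$ from Lemma~\ref{l:degree}, applied to $U_1$. By \eqref{e:fat} and Lemma~\ref{l:cost} we can choose $L$ so that the cost of $\WW(N,L)$ and the diameters of its sets $W_2$ are less than $\eta/2$. This determines $N'$. Choose $q$ so that the same holds for $\WW(N',q)$, and let $\WW$ be the union of the two families. Its cores cover $g^{-n}(U_1)$ for all $n\ge q$. For (2), apply Lemma~\ref{l:dil} with $V_0\subset V$, and with $V_1\subset U_1$ so small that $g^{-j}(V_1)\subset V$ for $j<q$.
\end{proof}

\subsection{A length--area inequality}
Let $A'\subset\C$ be a compact smooth annulus, foliated by smooth Jordan curves $\ell_t$, $0\le t\le1$. There is a constant $\kappa$ such that, for all sets $X$ and all measurable $\rho\ge0$,
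\[\operatorname{meas}\{t:\ell_t\cap X\ne\emptyset\}\le\kappa\diam X,\qquad\int_0^1\!\!\int_{\ell_t}\rho\,ds\,dt\le\kappa\int_{A'}\rho .\]
For $A'=\{r\le|z-x|\le2r\}$ we may take $\kappa=1/r$.

\begin{lem}\label{l:key}
Let $A'$ be essential in an annulus $A$. Suppose that $A'$ is covered by
\begin{itemize}
\item a measurable set $S$ on which $\sigma_n$ has dilatation at most $\Theta$;
\item the cores of a family $\WW$ of nests with $W_2\subset A$;
\item sets $X_1,\dots,X_k$, where $X_i$ is surrounded in $A$ by an annulus of $\sigma_n$-modulus at least $M_i$.
\end{itemize}
Then
\[1\le\sqrt{\md_nA}\;\Big(\kappa\sqrt{\Theta|A'|}+\frac{\kappa\cost(\WW)}{\sqrt{m_n}}+\sum_{i=1}^k\frac1{\sqrt{M_i}}\Big).\]
\end{lem}

\begin{proof}
Identify $(A,\sigma_n)$ with a flat cylinder of circumference $1$ and height $M=\md_nA$. Let $\vartheta:A\to\R/\Z$ be the angular coordinate, and let $\mu$ be the area measure, of mass $M$.

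Suppose that $X$ is surrounded in $A$ by an annulus $A_1$ of modulus at least $m$. By the definition of extremal length, $A_1$ contains essential Jordan curves whose flat length exceeds $\sqrt{\mu(A_1)/m}$ by as little as we please. Inside such a curve $\vartheta$ lifts to a real harmonic function. By the maximum principle, $\vartheta(X)$ lies in an arc of length at most $\sqrt{\mu(A_1)/m}$. This applies to the $X_i$, and by \eqref{e:collar} to the cores.

The function $\vartheta$ is absolutely continuous on almost every $\ell_t$, and $\vartheta(\ell_t)=\R/\Z$. Hence for almost every $t$,
\[1\le\int_{\ell_t\cap S}|\nabla\vartheta|\,ds+\sum_{W_1\cap\ell_t\ne\emptyset}\sqrt{\frac{\deg W\cdot\mu(W_2)}{m_n}}+\sum_i\sqrt{\frac M{M_i}} .\]
Integrate in $t$, and use the Cauchy--Schwarz inequality together with $\int_{S\cap A'}|\nabla\vartheta|^2\le\Theta M$.
\end{proof}

\begin{lem}\label{l:adm}
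For each admissible annulus $A$ there is $c>0$ with $\md_nA\ge c\,m_n$ for all $n$.
\end{lem}

\begin{proof}
Choose an essential admissible annulus $A''\Subset A$. Apply Proposition~\ref{p:cover} with $\eta$ so small that $W_2\subset A$ whenever $W_1$ meets $A''$. The set $F^{-q}(T)$ is a finite union of disjoint trees, none of which joins the two complementary components of $A''$. So $A''$ contains a smooth compact essential annulus $A'\subset\C$ disjoint from $F^{-q}(T)$. Apply Lemma~\ref{l:key} with $k=0$ and the nests whose cores meet $A'$. It gives $1\le C\sqrt{\md_nA}\,(1+m_n^{-1/2})$, with $C$ independent of $n$. Finally, $m_n\le m_0$.
\end{proof}

\subsection{The a priori bound}
Around a tree the constant in Lemma~\ref{l:adm} can be made as large as we like.

\begin{lem}\label{l:gain}
Let $E$ be a tree, $V$ a neighborhood of $E$, and $M>0$. There is an annulus surrounding $E$ in $V$ whose $\sigma_n$-modulus is at least $Mm_n$ for all large $n$.
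\end{lem}

\begin{proof}
First let $E$ be a component of $T$. Take an admissible annulus $A$ which surrounds $E$, and no other component of $T$, in $D$. For $n\ge j$ the map $h^j:(A,\sigma_{n-j})\to(h^j(A),\sigma_n)$ is conformal off $\Pi$. On $\Pi$ both structures are standard, so the dilatation there is at most $C(j+1)$. By Lemma~\ref{l:adm}, and since $m_{n-j}\ge m_n$,
\[\md_nh^j(A)\ge c\,m_n/(j+1).\]
For a large integer $p$ the annuli $h^{pi}(A)$, $i\ge1$, are disjoint and nested, and they shrink to $E$. Since $\sum_i1/(pi+1)=\infty$, Gr\"otzsch's inequality gives the result.

Any other tree is mapped by some $F^j$ onto a component of $T$. We pull back the annulus just found, and lose at most a factor $d^j$.
\end{proof}

\begin{prop}\label{p:apriori}
We have $\inf_nm_n>0$. Hence $\inf_n\md_nA>0$ for every admissible annulus $A$.
\end{prop}

\begin{proof}
Suppose that $m_n\to0$. Then some component $A$ of $U_2\setminus\ol{U_1}$ satisfies $\md_nA=m_n$ for infinitely many $n$. Let $A'\subset A$ be the annulus chosen at the start of this section, with its constant $\kappa$. Apply Proposition~\ref{p:cover} with $\eta$ less than $1/(4\kappa)$ and less than $\dist(A',\partial A)$.

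Let $E_1,\dots,E_k$ be the components of $F^{-q}(T)$ which meet $A'$. They lie in $A$. By Lemma~\ref{l:gain}, each $E_i$ has a neighborhood $X_i$ surrounded in $A$ by an annulus of modulus at least $16k^2m_n$ for all large $n$. By Proposition~\ref{p:cover}(2), the dilatations are bounded, by some $\Theta$ independent of $n$, on the part of $A'$ outside the $X_i$ and the cores. For infinitely many $n$, Lemma~\ref{l:key} now gives
\[1\le\kappa\sqrt{\Theta|A'|\,m_n}+\frac14+\frac14 .\]
This contradicts $m_n\to0$.
\end{proof}

\section{Construction of the semi-conjugacy}\label{s:semi}

Fix three points of $\FF\cap\inte\Omega$. Let $\phi_n:(\Ch,\sigma_n)\to\Ch$ be the conformal isomorphism sending them to $0,1,\infty$. Let $J_1$ be the set of points of $J$ whose orbits visit $U_3$ infinitely often. Let $J_0$ be the set of points of $J\setminus D$ whose orbits never visit $U_3$. By Lemma~\ref{l:h}(4), a point of $J$ lies in a tree, lies in $J_1$, or has an iterate in $J_0$.

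\begin{lem}\label{l:points}
\begin{enumerate}
\item For each $x\in J_1$ there is a sequence of nests with $x\in W_3$ and $\diam W_4\to0$, along which the degrees are bounded and $\md_n(W_4\setminus\ol{W_3})$ is bounded below uniformly in $n$.
\item There are $\Lambda>1$ and $c>0$ such that, for all $x\in J_0$, all small $r$ and all $n$,
\[\md_n\{r<|z-x|<\Lambda r\}\ge c .\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{l:degree} to $U_3$. Either for every $L$ the orbit visits $U_3$ at a time $s\ge L$ with $\deg W(x,s)\le N$, or there is $N'$ which bounds the degree at every visit. In both cases we get nests of bounded degree whose times tend to infinity. Their diameters tend to $0$ by \eqref{e:fat}. The moduli are bounded below by Lemma~\ref{l:koebe} and Proposition~\ref{p:apriori}, since $U_4\setminus\ol{U_3}$ is admissible.

(2) By Lemma~\ref{l:degree}, applied to $U_1$ with $L=1$, there is $N_*$ such that the cores of $\WW(N_*,0)$ cover $\bigcup_jg^{-j}(U_1)$. Fix a neighborhood $V_0\Subset D$ of $T$. By Lemma~\ref{l:dil} the dilatations are at most some $\Theta$ outside $V_0$ and these cores. For small $r$ the annulus $A'=\{r\le|z-x|\le2r\}$ misses $V_0$.

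Let $\WW$ be the family of nests in $\WW(N_*,0)$ whose cores meet $A'$. As $x\notin W_3$, Lemma~\ref{l:koebe} gives $\diam W_2\le C\dist(W_2,x)$. So all these $W_2$ lie in $A=\{r/C'<|z-x|<C'r\}$, for a uniform $C'>2$. By Lemma~\ref{l:cost}, $\cost(\WW)\le C''r$. Lemma~\ref{l:key} with $\kappa=1/r$ and Proposition~\ref{p:apriori} now bound $\md_nA$ below by a uniform constant.
\end{proof}

\begin{prop}\label{p:equi}
The sequence $(\phi_n)$ is equicontinuous. The fibers of any limit $\phi=\lim\phi_{n_i}$, with $n_i\to\infty$, are exactly the cells.
\end{prop}

\begin{proof}
We claim that for each cell $E$, each neighborhood $V$ of $E$ and each $M$, some annulus surrounding $E$ in $V$ has $\sigma_n$-modulus at least $M$ for all large $n$. For trees this follows from Lemma~\ref{l:gain} and Proposition~\ref{p:apriori}. For points of $J_0\cup J_1$ it follows from Lemma~\ref{l:points} and Gr\"otzsch's inequality. It passes to preimages under $g$, and it is clear in $\FF$. This proves the claim.

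For small $V$, the outer side of such an annulus contains two of the three marked points. So the inner side, which is a neighborhood of $E$, has an image of small spherical diameter when $M$ and $n$ are large. Hence $(\phi_n)$ is equicontinuous, and $\phi$ is constant on cells.

Let $X$ be a fiber of $\phi$. It is a proper closed subset of the sphere. Take $x\in\partial X$, let $E\subset X$ be the cell of $x$, and suppose that there is $y\in X\setminus E$. Surround $E$ by an admissible annulus $A$ whose outer side contains $y$ and two marked points. The map $\phi$ is nonconstant on the outer side. It is also nonconstant on the inner side, since $x\in\partial X$. So the $\phi_{n_i}$-images of the two sides are continua with diameters bounded below. Their distance tends to $0$, because $\phi(x)=\phi(y)$. Thus $\md_{n_i}A\to0$, contradicting Proposition~\ref{p:apriori}.
\end{proof}

It remains to produce a single rational map. Choose $n_i\to\infty$ such that $\phi^{(k)}=\lim_i\phi_{n_i+k}$ exists for all $k\in\Z$. These maps are surjective and have the same fibers. So
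\[H_{j,k}=\phi^{(k)}\circ(\phi^{(j)})^{-1}\]
is a homeomorphism. It is quasiconformal, as the limit of the maps $\phi_{n_i+k}\circ\phi_{n_i+j}^{-1}$, whose dilatations are bounded in terms of $F$ and $|k-j|$. For $j\le k$, the map
\[R_{j,k}=\phi^{(j)}\circ F^{k-j}\circ(\phi^{(k)})^{-1}\]
is well defined. It is the uniform limit of the rational maps $\phi_{n_i+j}\circ F^{k-j}\circ\phi_{n_i+k}^{-1}$, so it is rational of degree $d^{k-j}$.

\begin{prop}\label{p:uqc}
The dilatations of the maps $H_{j,k}$ are bounded independently of $j$ and $k$.
\end{prop}

\begin{proof}
Write $\phi=\phi^{(j)}$, $\phi'=\phi^{(k)}$ and $H=H_{j,k}$. Both $\phi$ and $\phi'$ are conformal on $(\FF,\sigma_\infty)$, so $H$ is conformal on $\phi(\FF)=\Ch\setminus\phi(J)$. The trees have countable image. Two sets remain.

\emph{The set $\phi(J_1)$ has zero area.} By Proposition~\ref{p:equi}, the sets $\phi_n(U_4)$ are uniformly bounded, and each $\phi_n(O)$ contains a round disk of definite radius. That disk contains a hyperbolic ball of $\phi_n(U_4)$ of definite radius. Let $x\in J_1$, and let $W$ be one of the nests of Lemma~\ref{l:points}(1), of time $s$. Apply Lemma~\ref{l:koebe} to the holomorphic map
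\[\phi_{n-s}\circ g^s\circ\phi_n^{-1}:\phi_n(W_4)\to\phi_{n-s}(U_4),\]
with $V'$ a component of $\phi_{n-s}(U_3)$. It shows that $\phi_n(g^{-s}(O))$ contains a disk of radius $c\diam\phi_n(W_3)$ centered in $\phi_n(W_3)$, where $c$ depends only on $x$. In the limit we get a disk of radius $c\diam\phi(W_3)>0$, centered in $\phi(\ol{W_3})$ and contained in $\phi(g^{-s}(O))\subset\phi(\FF)$. Since $\diam\phi(W_3)\to0$, the point $\phi(x)$ is not a density point of $\phi(J)$. Lebesgue's density theorem gives the assertion.

\emph{The dilatation is bounded on $\phi(J_0)$.} For $x\in J_0$ put $\delta(r)=\diam\phi(\ol\D(x,r))$, and define $\delta'(r)$ likewise with $\phi'$. By Lemma~\ref{l:points}(2) and Teichm\"uller's estimate for moduli, there is a uniform $c>0$ such that for small $r$,
\begin{equation}\label{e:round}
\phi(\ol\D(x,\Lambda r))\supset\D(\phi(x),c\,\delta(r)),\qquad\phi'(\ol\D(x,\Lambda r))\supset\D(\phi'(x),c\,\delta'(r)).
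\end{equation}
A covering argument shows that the points $x$ with $\delta(r)=o(r)$ have an image of zero area. So we may assume that $\delta(r)\ne o(r)$, and that $H$ is differentiable at $\phi(x)$ with invertible derivative. Then $\delta'(r)\asymp\delta(r)$ as $r\to0$.

Let $u=\delta\delta'$. If $u(\Lambda r)>\Lambda^3u(r)$ for all small $r$, then $\delta(r)=O(r^{3/2})$, which we have excluded. So there are arbitrarily small $r$ with
\[\delta(\Lambda r)\le\Lambda^3\delta(r)\quad\text{and}\quad\delta'(\Lambda r)\le\Lambda^3\delta'(r).\]
For these $r$, by \eqref{e:round}, the set $\phi(\ol\D(x,\Lambda r))$ contains a disk about $\phi(x)$ whose radius is $c\Lambda^{-3}$ times the diameter of the set. The same holds for its image under $H$, about $H(\phi(x))$. Hence the dilatation of $H$ at $\phi(x)$ is at most $\Lambda^6/c^2$.

Finally, $R_{k-s,k}\circ H_{j,k}=H_{j-s,k-s}\circ R_{j-s,j}$. So the same bound holds almost everywhere on $\phi(J\cap g^{-s}(J_0))$, for every $s\ge0$.
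\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Let $Q=\phi^{(0)}\circ F\circ(\phi^{(0)})^{-1}$. Then $Q^k=R_{0,k}\circ H_{0,k}$, so the iterates of $Q$ are uniformly quasiregular. By a theorem of Sullivan \cite{Su}, such a map preserves a measurable complex structure of bounded dilatation. The map $Q$ is holomorphic on the completely invariant set $\phi^{(0)}(\FF)$, so we may take this structure to be standard there. Let $\chi$ be a quasiconformal map which straightens it. Then $R=\chi\circ Q\circ\chi^{-1}$ and $\phi=\chi\circ\phi^{(0)}$ are as required.
\end{proof}

\section{Ray equivalence}

We first recover $f$ from its model.

\begin{lem}\label{l:pi}
The model $B$ can be chosen so that there is a continuous surjection $\pi:\ol\D\to K(f)$ with $\pi\circ B=f\circ\pi$ and $\pi(e^{2\pi it})=\gamma_f(t)$. Its nontrivial fibers are the stars in $\bigcup_nB^{-n}(Y)$. It maps the basins of the critical points of $B$ in $\D$ onto $\inte K(f)$, conformally for the structure $\lim_n(B^n)^*\sigma_0$.
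\end{lem}

\begin{proof}
Apply Theorem~\ref{t:real} with $g(z)=z^d$. Both hypotheses hold, and $F$ is conjugate to $B$ by $z\mapsto1/z$. We obtain $\pi:\Ch\to\Ch$ and $R$ with $\pi\circ B=R\circ\pi$. The point $\pi(\infty)$ is totally invariant, so we may assume that $R$ is a polynomial. It is critically fixed by Lemma~\ref{l:model}(3).

The map $\pi$ is injective on the tree of Lemma~\ref{l:model}(4), and sends its edges onto the fixed internal rays of $R$. It preserves the plane structure of this tree, being a limit of orientation preserving homeomorphisms. By Tischler's theorem we may assume that $R=f$.

On $\{|w|>1\}$ the map $\pi$ is a conformal conjugacy from $w^d$ to $f$ on its basin of infinity. So $\pi(w)=\Phi_f(\omega w)$ with $\omega^{d-1}=1$. Replace $B(w)$ by $\omega B(w/\omega)$ and $\pi(w)$ by $\pi(w/\omega)$.
\end{proof}

From now on we use this model. For $s\ne t$, the points $e^{2\pi is}$ and $e^{2\pi it}$ are ends of the same star exactly when $\gamma_f(s)=\gamma_f(t)$. The map $\Psi$ sends the radius of angle $t$ to the ray of $g$ of angle $-t$. We conclude:

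\begin{crr}\label{c:graph}
For every $g$, the sets $T$ and $F^{-1}(T)$ are homeomorphic to $\GG_0(f,g)$ and $\GG(f,g)$. Two points of $K(g)$ lie in the same cell if and only if they are equivalent under $\approx$.
\end{crr}

The next statement is the classical Moore obstruction.

\begin{lem}\label{l:moore}
If $f$ and $g$ are conformally mateable, then $\GG(f,g)$ has no loop.
\end{lem}

\begin{proof}
Join the dynamical planes of $f$ and $g$ along their circles at infinity, matching the angles $t$ and $-t$. This gives a sphere with an equator. Extend $\phi_f$ and $\phi_g$ to a continuous map of this sphere onto $\Ch$ which is constant on each ray. Its fibers are the ray classes, which are connected.

A loop in $\GG(f,g)$ gives a Jordan curve in one class $E$. Each side of the curve contains an arc of the equator, whereas $E$ contains only rays with rational angles. So the complement of $E$ splits into two nonempty open sets, each a union of fibers. Then the image of $E$ is a point which disconnects $\Ch$. This is absurd.
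\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:lam}]
Hypothesis (H1) holds by Corollary~\ref{c:graph}. Hypothesis (H2) holds by Theorem~\ref{t:BO} if $J(g)$ is locally connected, and by Proposition~\ref{p:stable} below if $g$ has no indifferent fixed point. Take $R$ and $\phi$ from Theorem~\ref{t:real}. Put $\phi_g=\phi|_{K(g)}$, and $\phi_f=\phi\circ\Psi\circ\pi^{-1}$ on $\inte K(f)$.

Assertion (1) follows from Corollary~\ref{c:graph}. The maps $\pi$ and $\phi\circ\Psi$ are conformal for the same structure, so $\phi_f$ is conformal. Its image is $\phi(\FF\setminus K)$. This is the complement of $\phi(K)$, since every tree meets $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The condition is necessary by Lemma~\ref{l:moore}. Suppose that it holds, and keep the notation of the last proof. By Carath\'eodory's theorem $\Psi$ extends continuously to $\ol\D$, with $\Psi(e^{2\pi it})=\gamma_g(-t)$. It maps each fiber of $\pi$ into a cell. So the relation $\phi_f\circ\pi=\phi\circ\Psi$ extends $\phi_f$ to a continuous semi-conjugacy on $K(f)$, with
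\[\phi_f(\gamma_f(t))=\phi_g(\gamma_g(-t)).\]
Thus ray equivalent points have the same image, and the two images cover the sphere.

Conversely, a point of $\inte K(f)$ shares its image with no other point, since it corresponds to a one-point cell outside $K(g)$. Each point of $J(f)$ is ray equivalent to a point of $K(g)$. Two points of $K(g)$ with the same image are equivalent under $\approx$, and hence are ray equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:newton}]
The graph $\GG_0$ has $d-1$ edges. It has at most $d-k$ vertices in $K(f)$ and at most $k$ in $K(g)$, since its vertices are fixed points which are not super-attracting. Having no loop, it is therefore connected and has exactly $d$ vertices. So $g$ has $d$ distinct fixed points, and they are all simple. Of these, $d-k$ are super-attracting. The other $k$ lie in $T$ and are repelling. In particular $g$ has no indifferent fixed point.

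We check that $\GG$ has no loop. Otherwise $T^*$ contains a Jordan curve. The set $T$ is a tree, so it lies on one side of this curve. Let $V$ be a component of $\Ch\setminus F^{-1}(T)$ on the other side. Identify $\Ch\setminus T$ with $\C$ by a homeomorphism. Then $V$ is bounded, and $F:V\to\C$ is proper of nonzero degree. The map $F-\mathrm{id}$ is properly homotopic to $F$, so $F$ has a fixed point in $V$.

This point is a super-attracting fixed point of $g$, or comes from a critical point of $B$. In both cases its immediate basin avoids $T^*$ and has a point of $T$ on its boundary. For $B$ this follows from Lemma~\ref{l:model}(4). For $g$ it holds because the boundary of an invariant attracting component contains a fixed point. So the fixed point lies on the same side of the curve as $T$, a contradiction.

Theorem~\ref{t:lam} now gives a rational map $R$ of degree $d$ with $d$ super-attracting fixed points $a_1,\dots,a_d$. It is a conformal mating if $J(g)$ is locally connected, by the proof of Theorem~\ref{t:main}. There is exactly one more fixed point, it is simple, and we place it at $\infty$. The function $1/(z-R(z))$ vanishes at $\infty$, and its only poles are the $a_i$, which are simple with residue $1$. So it equals $P'/P$ for $P=\prod_i(z-a_i)$, and $R=z-P/P'$.
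\end{proof}

Corollary~\ref{c:star} is the case $k=d-1$, together with Lemma~\ref{l:moore}.

\section{Julia sets which are not locally connected}

It remains to prove (H2) when $g$ has no indifferent fixed point. We use the following special case of a theorem of Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite[\S7.5]{BFMOT}.

\begin{thm}\label{t:BFMOT}
Let $X\subset K(g)$ be a compact connected set which does not separate the plane, with $g(X)\subset X$. If every fixed point in $X$ is repelling and is the landing point of a fixed ray, then $X$ is a point.
\end{thm}

\begin{prop}\label{p:stable}
If $g$ has no indifferent fixed point, then $g$ is backward stable at the landing points of its fixed rays, and hence at the points of $Z$.
\end{prop}

\begin{proof}
\emph{A puzzle.} We build a closed, connected, forward invariant set $\Gamma\subset\Ch$ containing $\{G\ge1\}$. At each repelling fixed point $\alpha$ where no fixed ray lands, we add the closed external rays landing at $\alpha$. For each attracting fixed point $a$, choose a repelling cycle of period at least $2$ which is accessible from the immediate basin along periodic arcs. We add a closed forward invariant disk around $a$, the cycle, periodic arcs joining the disk to it, and the external rays landing on it.

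A \emph{piece of depth $n$} is a component of $\Ch\setminus g^{-n}(\Gamma)$. Pieces are simply connected, and any two are nested or disjoint. Let $\beta$ be the landing point of a fixed ray, and let $P_n(\beta)$ be the piece of depth $n$ containing it.

\emph{The pieces $P_n(\beta)$ shrink.} Let $X$ be the set $\bigcap_n\ol{P_n(\beta)}$ with its holes filled in. Then $X\subset K(g)$ and $g(X)\subset X$.

The rays at a point $\alpha$ cut the plane into sectors, and $P_0(\beta)$ lies in one of them. Near $\alpha$ the map $g$ moves each sector off itself, so $\alpha\notin\ol{P_1(\beta)}$. As $\alpha$ lies on the boundary of another unbounded sector, $\alpha\notin X$.

The immediate basin of a point $a$ avoids $\bigcap_n\ol{P_n(\beta)}$. It is crossed by a Jordan curve in $\Gamma$ passing through $\infty$, so it meets the side of this curve which does not contain $P_0(\beta)$. Thus $a\notin X$. By Theorem~\ref{t:BFMOT}, $X=\{\beta\}$.

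\emph{Their pullbacks shrink.} Put $V_n=\bigcup_\beta P_n(\beta)$. Choose $n_0$ such that $g$ is univalent on each $P_{n_0}(\beta)$, and each critical orbit either misses $V_{n_0}$ or meets every $V_n$. Choose $p$ with $\ol{V_{n_0+p}}\subset V_{n_0}$. We note two degree bounds.
\begin{itemize}
\item[(a)] Pull back $V_i$ along an orbit up to its first entry in $V_i$. The pieces obtained are disjoint, so the degree is at most $d^{d-1}$.
\item[(b)] Pull back $V_{n_0}$ along an orbit up to its first entry in $V_{n_0+p}$. A critical orbit which meets $V_{n_0}$ enters $V_{n_0+p}$ in bounded time, and so does any sufficiently deep piece around that critical point. So critical points occur only in a bounded number of final steps, and the degree is bounded.
\end{itemize}

Let $g^s(x)=\beta$. For $i=n_0,n_0+p,n_0+2p,\dots$, let $s_i\le s$ be the first entry time of $x$ in $V_i$, and let $L_i$ be the piece of depth $i+s_i$ containing $x$. By (a), $g^{s_i+i-n_0}$ maps $L_i$ onto a component of $V_{n_0}$ with degree at most $d^{d-1}$. Let $t_i$ be the first time $t\ge s_i+i-n_0$ with $g^t(x)\in V_{n_0+p}$. Then $t_i\le s_{i+p}+i-n_0$.

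Consider the pieces of depths $t_i+n_0$ and $t_i+n_0+p$ around $x$. The first lies in $L_i$, and the second contains $L_{i+p}$. By (a), (b) and Lemma~\ref{l:koebe}, they are separated by an annulus of modulus at least a constant $c>0$, independent of $x$ and $i$.

For $m=n_0+jp$, the pullback of $P_m(\beta)$ of time $s$ containing $x$ lies in $L_m$. It is therefore surrounded in $\{G<1\}$ by $j$ disjoint annuli of modulus at least $c$. So its diameter tends to $0$ as $j\to\infty$, uniformly in $x$ and $s$.
\end{proof}

\end{document}
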